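\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\C{\mathbb C}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\e{\epsilon}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\F{\mathcal F}
\def\Om{\mathcal O_{\min}}
\def\Ad{{\rm Ad}}
\def\ad{{\rm ad}}
\def\gr{{\rm gr}\,}
\def\<{\langle}
\def\>{\rangle}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\medskip}
\def\ul{\underline}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}{\Large\bf Zhu's algebra and the $C_2$-algebra in type $E_7$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is shown that, at every positive integral level, the $C_2$-algebra of the simple affine vertex operator algebra of type $E_7$ is isomorphic to the associated graded algebra of Zhu's algebra. This settles the comparison problem of Gaberdiel and Gannon in type $E_7$. A dimension formula for the symbolic powers of the ideal of the minimal nilpotent orbit is also obtained.
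\end{abstract}

\section{Introduction}

Much of the representation theory of a vertex operator algebra $\mathcal V$ passes through two algebras introduced in [Z]. Zhu's algebra $A(\mathcal V)$ classifies the irreducible modules, and the commutative algebra $R(\mathcal V)=\mathcal V/C_2(\mathcal V)$ carries the basic finiteness condition. There is a canonical surjection $R(\mathcal V)\to\gr A(\mathcal V)$. Whether it is injective is a delicate question, even for the simple affine vertex operator algebra $L_k(\g)$ of a simple Lie algebra $\g$ at a positive integral level $k$.

In [GG], Gaberdiel and Gannon called $\mathcal V$ anomalous if this map has a kernel, and took up the problem of deciding which $L_k(\g)$ are anomalous. They showed that $L_k(sl_2)$ is not, and that $E_8$ is the only anomalous simply laced type at level one. They also found that $E_8$ is anomalous at every level except possibly $2$. In [FFL] and [FL], B.~Feigin, E.~Feigin and Littelmann proved that there is no anomaly in types $A$ and $C$, and described the $C_2$-algebras through abelian radicals in larger classical Lie algebras. More recently Song and Zeng [SZ] proved that a classically free vertex algebra is never anomalous. As far as we know, type $E_7$ has remained open at all levels $k\ge2$.

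In this paper we prove that there is no anomaly in type $E_7$. That is, for $\g$ of this type and every $k\geq 1$,
$$R(L_k(\g))\cong\gr A(L_k(\g)),\qquad
\dim R(L_k(\g))=\sum_{\<\lambda,\theta\>\le k}(\dim V(\lambda))^2,$$
where $\theta$ is the highest root and $\lambda$ runs over dominant integral weights.

Here is the idea of the proof. The dual of Zhu's algebra is a space of matrix coefficients on the simply connected group $G$, and the dual of the $C_2$-algebra is a space of polynomials on $\g$. We extend these polynomials along the degeneration of $G$ to $\g$. The tools are the Ohsawa--Takegoshi theorem ([OT], [O]) and the iteration devised by Siu [S] and P\u aun [P] for the invariance of plurigenera. They reduce the problem to a bound for the poles of the volume form of $\g$ at infinity. To get the bound we diagonalize the generic element of $\g$ and exhibit a product of $29$ polynomials on the maximal unipotent group whose initial term is the product of all $63$ coordinates. The use of such an initial term is familiar from Frobenius splitting (cf.\ [Kn]). The required computations are contained in two tables and can be checked by hand.

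Section 2 constructs the $29$ polynomials and proves a numerical inequality for them. In Section 3 we estimate the poles of the volume form and prove the extension theorem. The two algebras are compared in Section 4.

\section{Certain polynomials attached to the root system $E_7$}

From now on $\g$ is the complex simple Lie algebra of type $E_7$, with Cartan subalgebra $\h$, Weyl group $W$, and invariant form normalized so that roots have squared length $2$. We identify $\h$ with $\h^*$. It is spanned by vectors $\e_1,\dots,\e_8$ with $\sum\e_i=0$ and $\<\e_i,\e_j\>=\delta_{ij}-\frac18$, and $W$ contains all permutations of the $\e_i$. The set $\Delta_+$ of positive roots consists of
$$[ij]=\e_i-\e_j\quad(1\le i<j\le8),\qquad
[ijk]=-(\e_i+\e_j+\e_k+\e_8),$$
where $\{i,j,k\}$ is a three-element subset of $\{1,\dots,7\}$. Let $V$ be the $56$-dimensional irreducible $\g$-module. Its weights, which we simply call {\em weights} in this section, are the vectors $\pm\nu_{ij}$ with $\nu_{ij}=\e_i+\e_j$, $i\ne j$.

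Take root vectors $e_\beta$ and indeterminates $u_\beta$ for $\beta\in\Delta_+$, and set
$$n=\sum u_\beta e_\beta,\qquad u=\exp n.$$
Let $h$ be the generic element of $\h$. For $\lambda\in\Delta_+$ and $\xi\in\h$ with $\<\lambda,\xi\>=0$, let $Q_{\lambda,\xi}\in\C[u_\beta]$ be the coefficient of $e_\lambda$ in $\Ad(u)\xi$. For a weight $\nu$, let $C_\nu\in\C(\h)[u_\beta]$ be the matrix entry of the operator $uh^{-1}u^{-1}$ on $V$ from weight $-\nu$ to weight $\nu$. These polynomials are homogeneous when $u_\beta$ is graded by the height of $\beta$.

\begin{lem}\label{low}
(a) $Q_{\lambda,\xi}$ has no terms of degree less than $2$ in the $u_\beta$. Its quadratic monomials are exactly the $u_\beta u_\gamma$ with $\beta+\gamma=\lambda$ and $\<\beta,\xi\>\ne0$.

(b) $C_\nu$ has no terms of degree less than $3$. Its cubic monomials are exactly the $u_{\gamma_1}u_{\gamma_2}u_{\gamma_3}$ with $\gamma_1,\gamma_2,\gamma_3$ mutually orthogonal and of sum $2\nu$. The coefficient of such a monomial is a nonzero constant times
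\begin{equation}\label{coef}
\frac1{\<\nu,h\>}\prod_{i=1}^3\frac{\<\gamma_i,h\>}{\<\nu-\gamma_i,h\>}.
\end{equation}
\end{lem}

\pf (a) The linear term is $-\<\lambda,\xi\>u_\lambda=0$. If $\beta+\gamma=\lambda$, the coefficient of $u_\beta u_\gamma$ in $\frac12[n,[n,\xi]]$ is $\frac12\<\beta-\gamma,\xi\>[e_\beta,e_\gamma]=\<\beta,\xi\>[e_\beta,e_\gamma]$.

(b) We have $uh^{-1}u^{-1}=\sum_j(\ad\, n)^jh^{-1}/j!$. Since $\<2\nu,\nu\>=3$ and $\<\gamma,\nu\>\le1$ for every root $\gamma$, at least three roots are needed to write $2\nu$ as a sum. Suppose $2\nu=\gamma_1+\gamma_2+\gamma_3$. Then $\<\gamma_i,\nu\>=1$, so $\<\gamma_i,\gamma_j\>\ge0$, and $\<2\nu,2\nu\>=6$ forces the $\gamma_i$ to be orthogonal. The $e_{\gamma_i}$ commute, and their product is nonzero on the weight space of $-\nu$. Put $a_i=\frac12\<\gamma_i,h\>$. Up to a nonzero constant, the coefficient is
$$\sum_{s_1,s_2,s_3=\pm1}\frac{s_1s_2s_3}{s_1a_1+s_2a_2+s_3a_3}
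=\frac{16a_1a_2a_3}{\prod_{s_1s_2s_3=1}(s_1a_1+s_2a_2+s_3a_3)},$$
which is proportional to (\ref{coef}).\qed

The monomials in Lemma \ref{low} are easy to list. The decompositions of $[i8]$ and $[jkl]$ into two positive roots are
\begin{eqnarray*}
&&[i8]=[ij]+[j8],\qquad [i8]=[abc]+[def]\quad(\{i,a,b,c,d,e,f\}=\{1,\dots,7\}),\\
&&[jkl]=[ij]+[ikl]\quad(i<j,\ i\ne k,l),
\end{eqnarray*}
where $j$ may be any of the three indices of $[jkl]$. For $i,j\le7$, the triples of orthogonal positive roots with sum $2\nu_{ij}$ are the $\{[ik],[jl],[abc]\}$ with $\{i,j,k,l,a,b,c\}=\{1,\dots,7\}$. Those with sum $-2\nu_{i8}$ are the $\{[ki],[l8],[ikl]\}$ and the $\{[iab],[icd],[ief]\}$, with distinct letters denoting distinct indices.

Table 1 lists $24$ polynomials $Q_{\lambda,\xi}$ and five polynomials $C_\nu$, together with all their monomials of lowest degree. We write $15.147$ for $u_{[15]}u_{[147]}$, and so on. In each row one monomial is selected. Each of the $63$ variables occurs in exactly one selected monomial.

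\begin{table}[p]
\centering\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{r|c|c|l|l}
 & $\lambda$ & $\xi$ & selected & other monomials of lowest degree\\ \hline
1&\multicolumn{2}{c|}{$\nu=-\nu_{38}$}&\ul{18}.23.123& the other $k3.l8.3kl$; all $3ab.3cd.3ef$\\
2&[18]&$\nu_{18}$&12.\ul{28}&13.38, 14.48, 15.58, 16.68, 17.78\\
3&[18]&$\nu_{34}$&13.\ul{38}&14.48, 234.567, 345.267, 346.257, 347.256\\
4&[18]&$\nu_{45}$&14.\ul{48}&15.58, 245.367, 345.267, 456.237, 457.236\\
5&[38]&$\nu_{56}$&124.\ul{567}&35.58, 36.68, 156.247, 256.147, 456.127\\
6&[457]&$\nu_{56}$&\ul{67}.456&15.147, 25.247, 35.347\\
7&[48]&$\nu_{67}$&\ul{47}.78&46.68, 167.235, 267.135, 367.125, 567.123\\
8&[367]&$\nu_{56}$&\ul{57}.356&16.137, 26.237, 46.347\\
9&[467]&$\nu_{45}$&\ul{56}.457&14.167, 24.267, 34.367, 57.456\\
10&[48]&$\nu_{56}$&\ul{46}.68&45.58, 156.237, 256.137, 356.127, 567.123\\
11&[567]&$\nu_{47}$&\ul{45}.467&17.156, 27.256, 37.356, 46.457\\
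12&[18]&[57]&15.\ul{58}&17.78, 235.467, 245.367, 256.347, 345.267, 356.247, 456.237\\ \hline
13&\multicolumn{2}{c|}{$\nu=\nu_{12}$}&16.\ul{24}.357& the other $1k.2l.abc$\\
14&[567]&[68]&26.257&16.157, 36.357, 46.457\\
15&[18]&[67]&256.347&16.68, 17.78, 236.457, 246.357, 346.257, 356.247, 456.237\\
16&[567]&[67]&17.156&16.157, 26.257, 36.357, 46.457, 27.256, 37.356, 47.456\\
17&\multicolumn{2}{c|}{$\nu=\nu_{23}$}&25.\ul{34}.167& the other $2k.3l.abc$\\
18&[567]&$\nu_{45}$&35.367&15.167, 25.267, 46.457, 47.456\\
19&\multicolumn{2}{c|}{$\nu=-\nu_{28}$}&125.\ul{234}.267& the other $2ab.2cd.2ef$; all $12.l8.12l$\\
20&\multicolumn{2}{c|}{$\nu=-\nu_{18}$}&126.\ul{134}.157& the other $1ab.1cd.1ef$\\
21&[68]&$\nu_{12}$&127.345&123.457, 124.357, 125.347\\
22&[457]&$\nu_{67}$&27.245&17.145, 37.345\\
23&[78]&$\nu_{45}$&145.236&245.136, 345.126, 456.123\\
24&[58]&$\nu_{47}$&247.136&57.78, 147.236, 347.126, 467.123\\
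25&[68]&[467]&147.235&247.135, 347.125, 457.123\\
26&[78]&$\nu_{46}$&246.135&146.235, 346.125, 456.123\\
27&[467]&[78]&37.346&17.146, 27.246, 57.456\\
28&[58]&[456]&146.237&57.78, 246.137, 346.127, 467.123\\
29&[167]&[123]&36.137&26.127, 27.126, 37.136
\end{tabular}
\caption{The factors of $F$.}
\end{table}

Let $F$ be the product of these $29$ polynomials. We attach to it three lists, counted with multiplicity. The list $\Xi$ consists of the $24$ vectors $\xi$:
\begin{eqnarray*}
\Xi:&&\nu_{45},\nu_{56}\ \mbox{(four times each)},\quad \nu_{47},\nu_{67},[67]\ \mbox{(twice each)},\\
&&\nu_{12},\ \nu_{18},\ \nu_{34},\ \nu_{46},\ [57],\ [68],\ [78],\ [123],\ [456],\ [467].
\end{eqnarray*}
The list $\Gamma$ consists of the $15$ roots in the selected cubic monomials, and $\Lambda$ consists of the $20$ weights, up to sign, in the corresponding denominators (\ref{coef}):
$$\begin{array}{r|l|l}
\mbox{row}&\Gamma&\Lambda\\ \hline
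1&[18],[23],[123]&\nu_{12},\nu_{13},\nu_{28},\nu_{38}\\
13&[16],[24],[357]&\nu_{12},\nu_{14},\nu_{26},\nu_{46}\\
17&[25],[34],[167]&\nu_{23},\nu_{24},\nu_{35},\nu_{45}\\
19&[125],[234],[267]&\nu_{15},\nu_{28},\nu_{34},\nu_{67}\\
20&[126],[134],[157]&\nu_{18},\nu_{26},\nu_{34},\nu_{57}
\end{array}$$

An {\em initial form} of a polynomial is the sum of its terms of highest degree for some grading of the variables by integers. Taking initial forms is multiplicative, and an initial form of an initial form is again an initial form.

\begin{prop}\label{init}
$F$ has an initial form $c_0\prod_{\beta\in\Delta_+}u_\beta$, where $c_0$ is a nonzero constant multiple of $\prod_{\gamma\in\Gamma}\<\gamma,h\>\big/\prod_{\mu\in\Lambda}\<\mu,h\>$.
\end{prop}

\pf First pass to the terms of lowest degree. We then use two operations. If a factor is already its selected monomial, we may set its variables equal to zero in the other factors. This takes the lowest part in those variables, since no other selected monomial involves them. If a variable occurs in only one factor, we may keep only the terms of that factor which contain it. This takes the highest part in that variable.

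Treat rows $1,\dots,12$ in order. When a row is reached, its underlined variable occurs only in its selected monomial. Indeed, the occurrences of these variables in later rows are
\begin{eqnarray*}
&&12.l8.12l,\quad 567.123,\quad 13.24.567,\quad 14.23.567,\\
&&47.456,\quad 57.456,\quad 57.78,\quad 46.457,
\end{eqnarray*}
and each of these has been removed at an earlier step. So the first twelve factors reduce to their selected monomials.

Next, the variables $34$, $24$, $234$, $134$, taken in this order, each occur in only one remaining factor. After the second operation, rows $17$, $13$, $19$, $20$ have the monomials
$$\begin{array}{ll}
34.(25.167,\ 26.157,\ 27.156),&24.16.357,\\
234.(125.267,\ 126.257,\ 127.256),\quad&134.(125.167,\ 126.157,\ 127.156).
\end{array}$$
Finally treat rows $13,\dots,29$ in order. In each of them, every remaining monomial except the selected one contains a variable selected in an earlier row. The value of $c_0$ follows from Lemma \ref{low}.\qed

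For a subspace $N\subseteq\h$, let $z$ be the number of the $28$ vectors $\nu_{ij}$ in $N$, and let $p$ be the number of positive roots in $N$. Let $n_\Gamma,n_\Xi,n_\Lambda$ be the numbers of members of the three lists in $N$. Define
$$\sigma(N)=\frac43+\dim N-\frac{35}6z+2p-n_\Gamma+n_\Xi+n_\Lambda.$$
Each positive root in $N$ contributes at least $1$ to $2p-n_\Gamma$. So $\sigma$ does not decrease when $N$ is enlarged without acquiring new weights. A subspace spanned by weights will be called a {\em flat}. Table 2 evaluates $\sigma$ on twelve flats, among them
$$N_*={\rm span}\{\nu_{45},\nu_{56},\nu_{67}\},\qquad S={\rm span}\{\e_4,\e_5,\e_6,\e_7\}.$$

\begin{table}[ht]
\centering
$\begin{array}{l|cccccc|c}
N\mbox{ spanned by}&\dim N&z&p&n_\Gamma&n_\Xi&n_\Lambda&\sigma(N)\\ \hline
0&0&0&0&0&0&0&4/3\\
\nu_{45}&1&1&0&0&4&1&3/2\\
\nu_{45},\nu_{56}&2&2&1&0&8&1&8/3\\
\nu_{45},\nu_{67}&2&2&1&1&7&2&5/3\\
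\nu_{45},\nu_{56},\nu_{46}&3&3&3&0&9&2&23/6\\
\nu_{45},\nu_{56},\nu_{57}&3&3&3&0&10&2&29/6\\
N_*&3&4&3&1&14&2&2\\
S&4&6&7&1&17&4&13/3\\
S,\e_8&5&10&15&1&21&4&2\\
S,\nu_{12}&5&8&13&2&18&7&26/3\\
S,\e_3,\e_8&6&16&30&5&23&10&2\\
S,\nu_{12},\nu_{18}&6&10&21&4&19&9&15
\end{array}$
\caption{Values of $\sigma$.}
\end{table}

\begin{lem}\label{flag}
Let $M_0\subset M_1\subset\cdots\subset M_6$ be flats with $\dim M_j=j$. Then there is $w\in W$ such that $\sigma(wM_j)\ge\frac76$ for all $j$.
\end{lem}

\pf Suppose first that $M_4=S$. The weights in $S$ correspond to the edges of the complete graph on $\{4,5,6,7\}$, and a permutation of these indices moves $M_1,M_2,M_3$ into Table 2. Modulo $S$, every other weight is $\pm\e_i$ or $\pm\nu_{ij}$ with $i,j\in\{1,2,3,8\}$. So a permutation of $\{1,2,3,8\}$, which fixes $S$ pointwise, moves $M_5$ and $M_6$ into the table. This settles the case in which $M_4$ is conjugate to $S$.

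Every four-dimensional flat containing $N_*$ is conjugate to $S$. Indeed, $N_*^\perp$ is spanned by a subsystem of type $D_4$. A weight outside $N_*$ restricts to a nonzero minuscule weight of this subsystem, so it is orthogonal to a subsystem of type $A_3$. All subsystems of type $A_3$ in $E_7$ are conjugate, and one of them spans $S^\perp$.

Two nonproportional weights have inner product $\pm\frac12$. Call a flat a {\em simplex} if its weights are $\pm\mu_1,\dots,\pm\mu_r$ with $\<\mu_i,\mu_j\>=\frac12$ for $i\ne j$. It then has dimension $r$ and contains the roots $\mu_i-\mu_j$.

We claim that a flat $M\supseteq M_2$ which is not a simplex contains a conjugate of $N_*$ containing $M_2$. Since $W$ is doubly transitive on the $28$ pairs of opposite weights, we may assume that $M_2$ is spanned by $\mu_1=\nu_{45}$ and $\mu_2=\nu_{56}$. The weights outside $M_2$ having different inner products with $\mu_1$ and $\mu_2$ are the $\pm\nu_{4a},\pm\nu_{6a}$ with $a\ne4,5,6$. Each of them spans a conjugate of $N_*$ together with $M_2$. Suppose $M$ contains none of them. Choose the signs of the weights of $M\setminus M_2$ so that their inner products with $\mu_1$ and $\mu_2$ are $\frac12$. As $M$ is not a simplex, two of them satisfy $\<\mu,\mu'\>=-\frac12$. Then $\mu+\mu'$ is a root, and $\mu+\mu'-\mu_1$ is a weight in $M$ whose inner products with $\mu_1,\mu_2$ are $-\frac12,\frac12$. This contradiction proves the claim.

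It remains to treat the case in which $M_4$, and hence $M_3$, is a simplex. Let $M$ be the first of $M_5,M_6,\h$ which is not a simplex. Adding to $M_3$ the conjugate of $N_*$ given by the claim, we get a conjugate of $S$ between $M_3$ and $M$. So there is a second flag which contains a conjugate of $S$, the flats $M_1,M_2,M_3$, and all $M_j$ which are not simplices. Move this flag into Table 2. Then $\sigma(M_3)\ge\frac{23}6$. If $M_j$ is a simplex with $j\geq 4$, then
$$\sigma(M_j)\ge\frac{23}6+(j-3)-\frac{35}6(j-3)+\binom j2-3.$$
For $j=4,5,6$ the right side is $2,\frac76,\frac43$.\qed

\begin{prop}\label{num}
Let $d$ be a nonnegative function on $\h\setminus\{0\}$ such that $N_\tau=\{0\}\cup\{\xi\mid d(\xi)\le\tau\}$ is a subspace for every $\tau$. Let $D=\max d$, and let $b(d)$ be the minimum of $\sum d(\ell_i)$ over the bases $\{\ell_i\}$ of $\h$. After composing $d$ with a suitable element of $W$ we have
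$$\frac{35}6\sum_{i<j}d(\nu_{ij})-2\sum_{\alpha\in\Delta_+}d(\alpha)-b(d)-\sum_{\xi\in\Xi}d(\xi)+\sum_{\gamma\in\Gamma}d(\gamma)-\sum_{\mu\in\Lambda}d(\mu)\ \ge\ \frac76D.$$
\end{prop}

\pf The number $d(\xi)$ is the length of the set of $\tau\in[0,D)$ with $\xi\notin N_\tau$. A basis adapted to the $N_\tau$ gives $b(d)=\int_0^D(7-\dim N_\tau)\,d\tau$. Since
$$\frac{35}6\cdot28-126-7-24+15-20=\frac43,$$
the left side equals $\int_0^D\sigma(N_\tau)\,d\tau$. Replacing $N_\tau$ by the span of the weights it contains does not increase $\sigma$. These spans form a chain of proper flats. Complete the chain and apply Lemma \ref{flag}.\qed

\section{Two filtrations of $\C[\g]$}

Let $G$ be the simply connected group with Lie algebra $\g$, and $T$ the maximal torus with Lie algebra $\h$. Let $\Om=Ge_\theta$ be the minimal nilpotent orbit. It has dimension $34$, and all other nonzero nilpotent orbits have larger dimension.

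For an integer $k$, let $\F_k\subset\C[G]$ be the span of the matrix coefficients of the irreducible modules $V(\lambda)$ with $\<\lambda,\theta\>\le k$. The {\em lowest term} of $0\ne\phi\in\C[G]$ is the first nonzero homogeneous component of the Taylor series of $\phi(\exp x)$. Let $\A_k\subset\C[\g]$ be the span of the lowest terms of the elements of $\F_k$. For $k\geq0$ set
$$\B_k=\{f\in\C[\g]\mid\partial_e^{k+1}f=0\mbox{ for all }e\in\Om\}.$$
Our goal is the inclusion $\B_k\subseteq\A_k$.

Clearly $\dim\A_k=\dim\F_k$ and $\A_k\A_l\subseteq\A_{k+l}$. Since $\F_k$ is stable under conjugation and under invariant vector fields, $\A_k$ is stable under the group $G\ltimes\g$ generated by the adjoint action and the translations.

\begin{lem}\label{elts}
(a) $\A_1$ contains the constants and the linear functions.

(b) $\A_{34}$ contains all minors of $\ad\,x$.

(c) Regard $x\in\g$ as a matrix acting on $V$. Then $\A_{12}$ contains $\det x$ and $\det x\cdot\big((x^{-1})_{ab}\big)^2$ for all $a,b$.
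\end{lem}

\pf For (a), use $1$ and the entries of $g-1$ on $V$.

A minor of $g-1$ on a module is a linear combination of matrix coefficients of its exterior powers. So it lies in $\F_k$, where $k$ is the sum of the positive numbers $\<\mu,\theta\>$ over the weights $\mu$ of the module. This sum is $34$ for $\g$ and $12$ for $V$. This gives (b) and shows that $\det x\in\A_{12}$.

For the remaining assertion consider $\phi(g)=\det(g-1)\big(((g-1)^{-1})_{ab}\big)^2$. On $T$ we have $\det(t-1)=\prod_{i<j}t^{-\nu_{ij}}(t^{\nu_{ij}}-1)^2$. Pulling back to $G/T\times T$, we see that $\phi$ is regular on the regular semisimple set. It is also regular where $\det(g-1)\ne0$. The class function $\det(g-1)$ has no factor in common with the discriminant, as one sees on $T$, because no weight of $V$ is proportional to a root. Thus $\phi$ is regular in codimension one, and $\phi\in\C[G]$.

Call the least $k$ with $\chi\in\F_k$ the level of $\chi$. The vectors of $V(\lambda)$ killed by $e^{k+1}$ for all $e\in\Om$ form a submodule, which is nonzero exactly when $\<\lambda,\theta\>\le k$. So the level of $\chi$ is the degree in $z$ of $\chi(g\exp ze)\in\C[G\times\Om][z]$, and it is additive on products. The restriction to $T$ shows that $\det(g-1)$ has level exactly $12$. Since $\phi\det(g-1)$ is the square of a minor, $\phi\in\F_{12}$. Now take lowest terms.\qed

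Fix $m=204$, a common multiple of $12$ and $34$. The space $\A_m$ embeds $\g$ as a closed subvariety of an affine chart of $\mathbb P(\A_m^*)$. Functorial resolution [Ko] of the closure gives a smooth projective $(G\ltimes\g)$-variety $Y\supset\g$ whose boundary $Y\setminus\g$ is a divisor with simple normal crossings. Each boundary component $E$ is stable under $G\ltimes\g$. Write $\deg_E$ for the order of pole along $E$. With $dx$ a constant volume form on $\g$, define
$$c_E=\frac1m\max_{f\in\A_m}\deg_Ef,\qquad K_Y={\rm div}(dx)=-\sum_E(\delta_E+1)E.$$
Then $\A_m$ generates the line bundle of $\sum mc_EE$, and
\begin{equation}\label{cbound}
\deg_Ef\le lc_E\qquad\mbox{if $f\in\A_l$ and $l$ divides $m$.}
\end{equation}

We recall some standard facts on valuations. By a {\em degree} on a function field $K$ over $\C$ we mean a positive multiple $\deg$ of the order of pole along a prime divisor on a smooth model. For a rational form $\omega$ of top degree put $\delta(\omega)=\deg(\omega/\omega_0)$, where $\omega_0$ is any top form with a simple pole along the divisor. Thus $\delta_E=\delta(dx)$ for $\deg_E$. One always has
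\begin{equation}\label{jac}
\delta(df_1\wedge\cdots\wedge df_n)\le\sum\deg f_i.
\end{equation}
An extension of a degree to a finite field extension is a degree, and so is a nontrivial restriction to a subfield. A finite extension is logarithmically \'etale at the generic point of the divisor. So it does not change $\delta$, and a derivation $X$ with $\deg Xf\le\deg f$ for all $f$ keeps this property.

\begin{lem}\label{lc}
Let $K=K'(u_1,\dots,u_n)$ be a purely transcendental extension of a function field, and let $\deg$ be a degree on $K$ which is nontrivial on $K'$. Suppose $P\in K'[u_1,\dots,u_n]$ is homogeneous for some grading of the $u_i$ by positive integers and has an initial form $cu_1\cdots u_n$. Then for any top form $\omega$ of $K'$,
$$\delta(\omega\wedge du_1\wedge\cdots\wedge du_n)\le\delta(\omega)+\deg P-\deg c.$$
\end{lem}

\pf Realize $\deg|_{K'}$ by a smooth prime divisor $\{t=0\}$ on a smooth affine model $Z$. Let $w_i$ be the grading which gives the initial form, and $p_i$ the positive grading. Substitute $u_i=t^{-r_i}u_i'$ with $r_i=rw_i+r'p_i$, and put $P'=c^{-1}t^{\sum r_i}P$. As a polynomial in the $u'_i$, it does not depend on $r'$. For large $r$, and after shrinking $Z$, it is regular on $Z\times\C^n$ and congruent to $u_1'\cdots u_n'$ modulo $t$. Now take $r'$ so large that all $\deg u_i'\le0$. Then $\deg$ has a center in $H=\{t=0\}\times\C^n$.

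We use inversion of adjunction [Ka]: if $H$ is a smooth divisor on a smooth variety $X$, and $B$ is an effective divisor not containing $H$ with $(H,B|_H)$ log canonical, then $(X,H+B)$ is log canonical near $H$. This applies to $B={\rm div}\,P'$, whose restriction to $H$ has normal crossings. It gives $\delta(\omega_0\wedge du'/P')\le0$, where $\omega_0$ is a top form of $Z$ with a simple pole along $t=0$. Since $du'/P'=c\,du/P$, this is the assertion.\qed

\begin{prop}\label{main}
For every boundary component $E$ we have $35c_E\ge\delta_E+1$. If equality holds, then $\deg_Ef\le kc_E$ for all $k\geq 0$ and $f\in\B_k$.
\end{prop}

\pf Let $K$ be the function field of $G/T\times\h$. The map $(gT,h)\mapsto x=\Ad(g)h$ makes it a Galois extension of $\C(\g)$ with group $W$. Extend $\deg_E$ to a degree $\deg$ on $K$. The group $G$ permutes the finitely many extensions, so it fixes each of them. The constant vector fields $\partial_a$, $a\in\g$, are tangent to $E$. Hence
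\begin{equation}\label{der}
\deg\partial_af\le\deg f\qquad(f\in K).
\end{equation}
Put $d(\xi)=\deg\<\xi,h\>$ for $0\ne\xi\in\h$, and $D=\max d$.

{\em Case 1: $D\ge1$.} Write $g=vu$, with $u$ as in Section 2 and $v$ in the opposite unipotent group. Then $K=\C(v,h,u)$, and $\C(v)$ is the function field of the flag variety. A $G$-invariant valuation of this field is trivial. So the matrix entries of $v^{\pm1}$ in any module have degree at most $0$.

Differentiating $x=\Ad(g)h$ gives $\partial_a\<\xi,h\>=\<\Ad(g)\xi,a\>$. By (\ref{der}), all coordinates of $\Ad(u)\xi$ have degree at most $d(\xi)$. The $\h$-component of $\Ad(u)\xi$ is $\xi$, so
$$d(\xi)\ge0,\qquad \deg Q_{\lambda,\xi}\le d(\xi).$$
Put $q=\sum_{i<j}d(\nu_{ij})=\frac12\deg\det x$. Since $uh^{-1}u^{-1}=v^{-1}x^{-1}v$, Lemma \ref{elts}(c) and (\ref{cbound}) give
$$q\le6c_E,\qquad\deg C_\nu\le6c_E-q.$$
Therefore $\deg F\le\sum_{\xi\in\Xi}d(\xi)+30c_E-5q$.

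Up to a constant, $dx=\prod_{\alpha\in\Delta_+}\<\alpha,h\>^2\,dv\wedge dh\wedge du$. On $K'=\C(v,h)$ we have $\delta(dv\wedge dh)\le b(d)$ by (\ref{jac}). Proposition \ref{init} and Lemma \ref{lc} now yield
$$\delta_E\le2\sum_{\alpha\in\Delta_+}d(\alpha)+b(d)+\sum_{\xi\in\Xi}d(\xi)+30c_E-5q-\sum_{\gamma\in\Gamma}d(\gamma)+\sum_{\mu\in\Lambda}d(\mu).$$
As $5c_E+5q\ge\frac{35}6q$, the number $35c_E-\delta_E$ is at least the left side of the inequality in Proposition \ref{num}. Changing the extension of $\deg_E$ composes $d$ with an arbitrary element of $W$. Thus $35c_E-\delta_E\ge\frac76D>1$.

{\em Case 2: $D<1$.} Applying (\ref{der}) to $\<x,x\>=\<h,h\>$ gives $\deg_E\<a,x\>\le2D<2$ for all $a\in\g$. These degrees are integers, and some are positive because $E$ lies at infinity. So over the completed local ring $\C(E)[[t]]$ we can write $x=t^{-1}x_0+x_1$, with $0\ne x_0\in\g\otimes\C(E)$ and $x_1$ regular. Since $D<1$, the element $x_0$ is nilpotent. Let $\mathcal O$ be the nilpotent orbit in which it lies, and $o=\dim\mathcal O\ge34$.

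The rank of $\ad\,x_0$ is $o$, so some minor of $\ad\,x$ has degree $o$. By Lemma \ref{elts}(b), $c_E\ge o/34$. On the other hand, the center of $E$ in $\mathbb P(\g\oplus\C)$ lies in the subvariety $\mathbb P(\overline{\mathcal O})$ of the hyperplane at infinity. At a general point of the center choose local coordinates $t',y_1,\dots,y_{132}$ such that $t'$ defines the hyperplane and at least $133-o$ of the $y_i$ vanish on the center. Then $\deg_Et'=-1$, and $dx$ is a unit times $t'^{-134}dt'\wedge dy$. By (\ref{jac}), $\delta_E\le133-(133-o)=o$. Hence
$$35c_E-\delta_E\ge o/34\ge1.$$
If equality holds, then $x_0$ lies in $\Om$. For $f\in\B_k$, Taylor's formula then gives $f(x)=\sum_{j\le k}t^{-j}(\partial_{x_0}^jf)(x_1)/j!$. So $\deg_Ef\le k\le kc_E$.\qed

We need the following form of the Ohsawa--Takegoshi theorem, which is contained in the main theorem of [O].

\begin{thm}\label{ot}
Let $X$ be a Stein manifold and $\psi$ a plurisubharmonic function on $X$. Let $s$ be a holomorphic function with $|s|<1$ such that $ds$ does not vanish on $X_0=\{s=0\}$. If $\omega$ is a holomorphic top form on $X_0$ with $\int_{X_0}|\omega|^2e^{-\psi}<\infty$, then there is a holomorphic top form $\tilde\omega$ on $X$ which equals $\omega\wedge ds$ along $X_0$ and satisfies $\int_X|\tilde\omega|^2e^{-\psi}<\infty$.
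\end{thm}

For a nonzero finite-dimensional subspace $U\subset\C[\g]$, write $|U|^2=\sum|f_j|^2$, where $\{f_j\}$ is a basis of $U$.

\begin{lem}\label{ext}
Let $U_i\subseteq\A_{l_i}$ be finitely many nonzero subspaces. Let $p_i\ge0$ be real numbers and $k$ an integer with $\sum p_il_i\le k+35$. If $f\in\C[\g]$ satisfies
\begin{equation}\label{int}
\int_\g|f|^2\prod_i|U_i|^{-2p_i}\,|dx|^2<\infty,
\end{equation}
then $f\in\A_k$.
\end{lem}

\pf Let $\mathfrak m\subset\C[G]$ be the ideal of the identity, and let $\mathcal G={\rm Spec}\,\C[G][s,s^{-1}\mathfrak m]$ be the deformation to the normal cone. It is smooth over the $s$-line. Over $s\ne0$ it is $G\times\C^*$, and its fiber at $0$ is $\g$. The map $(x,s)\mapsto(\exp sx,s)$ extends to a holomorphic chart around this fiber. If $dg$ is a suitably normalized invariant volume form, then $\Omega=s^{-133}dg\wedge ds$ is a nowhere vanishing top form on $\mathcal G$, equal to $dx\wedge ds$ along $\g$.

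If $\phi\in\F_l$ has a lowest term of degree $r$, then $s^{-r}\phi$ is a regular function on $\mathcal G$ which extends this term. So every element of $\A_l$ has an extension whose restrictions to the fibers $s\ne0$ lie in $\F_l$. Extend the bases of the $U_i$ in this way, and let $\psi$ be the resulting extension of $\sum p_i\log|U_i|^2$. Theorem \ref{ot} gives a holomorphic extension $\tilde f$ of $f$ to $\{|s|<1\}$ with $\int|\tilde f\Omega|^2e^{-\psi}<\infty$.

Let $G_c$ be the compact real form of $G$. Write $g\in G_c\exp(a)G_c$ with $a$ real and dominant, and put
$$\eta(g)=\max_i\frac{\<\omega_i,a\>}{\<\omega_i,\theta\>},$$
where the $\omega_i$ are the fundamental weights. Every element of $\F_l$ is $O(e^{l\eta})$. So for almost every $s$ the restriction $\tilde f_s$ lies in $L^2(G,e^{-2(k+35)\eta}|dg|^2)$.

The group $G_c\times G_c$ acts unitarily on this space. Suppose $\tilde f_s$ has a nonzero component of type $V(\lambda)^*\otimes V(\lambda)$. Then all matrix coefficients of $V(\lambda)$ lie in the space, and the Cartan integration formula gives
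$$\int e^{2\<\lambda,a\>-2(k+35)\eta(\exp a)}\prod_{\alpha\in\Delta_+}\sinh^2\<\alpha,a\>\,da<\infty,$$
the integral being over the dominant chamber. Take $a=\tau\theta+a'$, with $\tau\ge0$ and $a'$ in a small ball inside the chamber. Since $\sum_{\alpha\in\Delta_+}\<\alpha,\theta\>=34$, the integrand is at least a constant times $e^{2\tau(\<\lambda,\theta\>-k-1)}$ there. Hence $\<\lambda,\theta\>\le k$. A holomorphic function on $G$ is determined by its restriction to $G_c$, so $\tilde f_s\in\F_k$ for almost every $s$.

Choose a basis $\phi_j$ of $\F_k$ whose lowest terms $f_j$, of degrees $r_j$, form a basis of $\A_k$. Write $\tilde f_s=\sum a_j(s)s^{-r_j}\phi_j$. As $s\to0$, the functions $s^{-r_j}\phi_j(\exp sx)$ tend to the linearly independent $f_j$, and $\tilde f_s(\exp sx)$ tends to $f$. So the $a_j(s)$ converge, and $f\in\A_k$.\qed

Suppose that each $U_i$ generates the line bundle of a divisor $Z_i$ supported on the boundary of $Y$. Since the boundary has normal crossings, (\ref{int}) holds provided that
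\begin{equation}\label{test}
\sum_ip_i\,{\rm mult}_EZ_i-\deg_Ef-(\delta_E+1)>-1\qquad\mbox{for all }E.
\end{equation}
The next proof adapts the iteration of [S] and [P].

\begin{thm}\label{incl}
$\B_k\subseteq\A_k$ for every $k\ge0$.
\end{thm}

\pf Let $0\ne f\in\B_k$. By Proposition \ref{main} there is a positive integer $r$ such that
\begin{equation}\label{choice}
\deg_Ef\le kc_E+r(35c_E-\delta_E-1)\qquad\mbox{for all }E.
\end{equation}
The boundary components generate the Picard group of $Y$. So there is a divisor $H$ supported on the boundary such that $H+iK_Y$ is free of base points for $0\le i<r$. Put $U_i=H^0(Y,H+iK_Y)\subset\C[\g]$. By Lemma \ref{elts}(a), $U_0\subseteq\A_l$ for some $l$. We claim that
\begin{equation}\label{tower}
f^jU_i\subseteq\A_{l+jk-35i}\qquad(j\ge0,\ 0\le i<r).
\end{equation}

Assume this for $(j,i)$. If $i<r-1$ and $\chi\in U_{i+1}$, then $|f^j\chi|^2|f^jU_i|^{-2}=|\chi|^2|U_i|^{-2}$ is integrable by (\ref{test}). Lemma \ref{ext} gives the claim for $(j,i+1)$. If $i=r-1$ and $\chi\in U_0$, put $p=(35r+k)/m$. Then
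$$|f^{j+1}\chi|^2\,|f^jU_{r-1}|^{-2}\,|\A_m|^{-2p}=|f\chi|^2\,|U_{r-1}|^{-2}\,|\A_m|^{-2p}$$
is integrable, because the left side of (\ref{test}) is nonnegative by (\ref{choice}). Since
$$l+jk-35(r-1)+pm-35=l+(j+1)k,$$
Lemma \ref{ext} gives the claim for $(j+1,0)$. This proves (\ref{tower}).

Finally take $j$ large. Apply Lemma \ref{ext} to $f^jU_0\subseteq\A_{l+jk}$ with exponent $1/j$, and to $\A_m$ with exponent $p'=(35-l/j)/m$. The weighted sum of the levels is $k+35$. The integrand in (\ref{int}) is $|U_0|^{-2/j}|\A_m|^{-2p'}$. For this function the left side of (\ref{test}) is
$$\frac{{\rm mult}_EH-lc_E}j+35c_E-\delta_E-1,$$
which exceeds $-1$ for large $j$ by Proposition \ref{main}. Hence $f\in\A_k$.\qed

\section{The $C_2$-algebra $R(L_k(\g))$}

We recall the definitions from [Z]. Let $\mathcal V=\bigoplus_{n\ge0}\mathcal V_n$ be a vertex operator algebra with $Y(a,z)=\sum a_nz^{-n-1}$. For $a\in\mathcal V_n$ and $b\in\mathcal V$ set
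$$a*b=\sum_{i\ge0}\binom nia_{i-1}b,\qquad a\circ b=\sum_{i\ge0}\binom nia_{i-2}b.$$
Zhu's algebra $A(\mathcal V)$ is the quotient of $\mathcal V$ by the span of all $a\circ b$, with product $*$. It is filtered by the images of the spaces $\bigoplus_{i\le n}\mathcal V_i$. The $C_2$-algebra $R(\mathcal V)$ is the quotient of $\mathcal V$ by the span $C_2(\mathcal V)$ of all $a_{-2}b$, with product $a_{-1}b$. The identity map of $\mathcal V$ induces a surjective homomorphism of graded algebras
\begin{equation}\label{can}
R(\mathcal V)\longrightarrow\gr A(\mathcal V).
\end{equation}

Let $k$ be a positive integer. The vertex operator algebra $L_k(\g)$ is the irreducible vacuum module of level $k$ for the affine Lie algebra $\hat\g$. By [FZ], $e_\theta(-1)^{k+1}{\bf 1}=0$ in $L_k(\g)$, and
\begin{equation}\label{fz}
A(L_k(\g))\cong U(\g)/\<e_\theta^{k+1}\>\cong\bigoplus_{\<\lambda,\theta\>\le k}{\rm End}\,V(\lambda).
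\end{equation}
Let $J_k$ be the ideal of $S(\g)$ generated by the $e^{k+1}$ with $e\in\Om$.

\begin{thm}\label{final}
Let $\g$ be of type $E_7$ and let $k$ be any positive integer. Then the canonical maps
$$S(\g)/J_k\longrightarrow R(L_k(\g))\longrightarrow\gr A(L_k(\g))$$
are isomorphisms. In particular, $R(L_k(\g))\cong\bigoplus_{\<\lambda,\theta\>\le k}V(\lambda)\otimes V(\lambda)^*$ as a $\g$-module.
\end{thm}

\pf The algebra $R(L_k(\g))$ is generated by the classes of the $a(-1){\bf 1}$, $a\in\g$. The action of $G$ shows that $e(-1)^{k+1}{\bf 1}=0$ for every $e\in\Om$. This gives the first map, and the second is (\ref{can}). Both are surjective and $G$-equivariant.

Let $S(\g)$ act on $\C[\g]$ by differentiation. Then the graded dual of $S(\g)/J_k$ is $\B_k$. By Theorem \ref{incl} and (\ref{fz}),
$$\dim S(\g)/J_k=\dim\B_k\le\dim\A_k=\dim\F_k=\dim A(L_k(\g)).$$
So both maps are bijective.\qed

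\begin{coro}
Let $I^{(n)}_r$ be the space of homogeneous polynomials of degree $r$ on $\g$ which vanish to order at least $n$ along $\Om$, with no condition if $n\le0$. Then for every $k\ge1$,
$$\sum_{r\ge0}\dim I_r^{(r-k)}=\sum_{\<\lambda,\theta\>\le k}(\dim V(\lambda))^2.$$
\end{coro}

\pf If $f$ is homogeneous of degree $r$, then $f(x+ze)=z^rf(e+z^{-1}x)$. So $f\in\B_k$ if and only if $f\in I_r^{(r-k)}$. Now use Theorem \ref{final}.\qed

\begin{rem}
For $k=1$ we recover the value $\dim R(L_1(\g))=1+56^2$ given by the lattice computation in [GG]. For $k=2$ the dimension is
$$1+56^2+133^2+912^2+1463^2+1539^2=5361460.$$
\end{rem}

\end{document}
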